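\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation_remark}{Notation remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\FO}[3]{{}_1F_1\biggl[\genfrac{}{}{0pt}{}{#1}{#2}\biggm|#3\biggr]}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\sign}{sgn}

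\title{Unitary transform diagonalizing weighted Paley--Wiener kernels:\\ a sharp condition on the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The confluent hypergeometric kernel is the projection onto the Paley--Wiener space with a power weight. Gorbunov diagonalized it by a unitary transform for which the Paley--Wiener theorem holds. We show that such a transform exists for every tempered Szeg\H{o} weight of infinite mass whose oscillation at the unit scale satisfies an Osgood-type condition, and we prove that the condition cannot be weakened. For example, it suffices that on a relatively dense set the weight is at least a multiple of its local average divided by $\log^2(2+\abs{x})$, and the exponent $2$ is sharp. The result covers all Muckenhoupt $A_\infty$ weights and weights with several Fisher--Hartwig singularities. Its version for measures contains the theorems of Bessonov and of Makarov and Poltoratski on sampling measures. As an application we obtain the triangular factorization of the Wiener--Hopf operators associated with the transform.
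\end{abstract}

\section{Introduction}

Fix a nonnegative function $w$ on $\R$ and an integer $N\ge2$ such that
\begin{equation}\label{eq:standing}
\int_\R\frac{w(x)\,dx}{(1+x^2)^N}<\infty,\qquad \int_\R\frac{\abs{\log w(x)}}{1+x^2}\,dx<\infty,
\end{equation}
and put $\rho=\sqrt w$. For $r>0$ let $\CS_r$ be the space of Schwartz functions whose Fourier transform is supported in $[0,r]$. Let $K_r$ be the orthogonal projection of $L_2(\R)$ onto the closure of $\rho\,\CS_r$. Its kernel has the form
\[
K_r(x,y)=\rho(x)k_r(x,y)\rho(y),
\]
where $k_r$ is the reproducing kernel of a space of entire functions (Lemma~\ref{lem:basic}). Thus $K_r$ is locally of trace class and defines a determinantal point process~\cite{Sosh}.

The weight $w=1$ gives the sine kernel, which is diagonalized by the Fourier transform. A power weight gives the confluent hypergeometric kernel of Borodin and Olshanski~\cite{BO}. Gorbunov~\cite{G1} constructed a unitary transform that diagonalizes this kernel and maps the Hardy space onto $L_2(\R_+)$. In this paper we determine how irregular the weight may be for such a transform to exist.

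\begin{notation_remark}
We write $\UH$ for the upper half-plane, $H^2\subset L_2(\R)$ for its Hardy space, and $\Pi[h](z)$ for the Poisson integral of $h$ at $z\in\UH$. If $\log v\in L_1(dx/(1+x^2))$, then $D_v$ is an outer function in $\UH$ with $\abs{D_v}^2=v$ on $\R$. We put $f^\#(z)=\overline{f(\bar z)}$ and $\CJ f(x)=f(-x)$. The indicator of a set $A$ is $\I_A$, and $\I_+=\I_{\R_+}$. A bounded function also denotes the operator of multiplication by it. The unitary Fourier transform $\F$ has the kernel $e^{-itx}/\sqrt{2\pi}$, so that $\F^*\I_+\F$ projects onto $H^2$. The letters $c,C$ denote positive constants.
\end{notation_remark}

The condition on the weight compares an upper and a lower envelope of the measure $d\mu=w\,dx$. The upper one is the local average
\begin{equation}\label{eq:W}
W(x)=\int_\R\frac{d\mu(t)}{(1+(x-t)^2)^N}.
\end{equation}
For the lower one, call $v\ge0$ a \emph{minorant} of $\mu$ if $\log v\in L_1(dx/(1+x^2))$ and for every $r>0$ there is a constant $C_r$ such that
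\[
\int_\R\abs{f}^2v\,dx\le C_r\int_\R\abs{f}^2d\mu,\qquad f\in\CS_r.
\]
The simplest choice is $v=w$. Put
\[
\Lambda(y)=\abs*{\frac{D_v(iy)}{D_W(iy)}}=\exp\left(-\frac1{2\pi}\int_\R\frac{y}{x^2+y^2}\log\frac{W(x)}{v(x)}\,dx\right).
\]
Our assumption is
\begin{equation}\label{eq:cond}
\sum_{j=0}^\infty\ \max_{2^j\le y\le2^{j+1}}\Lambda(y)=\infty.
\end{equation}
It holds, in particular, if $\int_1^\infty\Lambda(y)\,dy/y=\infty$.

Let $\psi=D_w/\rho$, a unimodular function on $\R$. Given a function $P(t,z)$ on $\R_+\times\C$, define the generalized exponent
\begin{equation}\label{eq:T}
\CT_w(t,x)=\overline{D_w(x)P(t,x)},\qquad \CT_w(-t,x)=\CT_w(t,-x),\qquad t>0,\ x\in\R.
\end{equation}

\begin{theorem}\label{th:main}
Suppose that $w\,dx$ has a minorant satisfying~\eqref{eq:cond} and that $\int_\R w=\infty$. Then there is a Borel function $P(t,z)$, entire in $z$, such that the transform
\[
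\CT_wf(t)=\int_\R\CT_w(t,x)f(x)\,dx,
\]
defined for compactly supported $f\in L_2(\R)$, extends to a unitary operator on $L_2(\R)$ with
\begin{equation}\label{eq:diag}
\CT_w^*\I_{[0,r]}\CT_w=\psi K_r\psi^*\qquad\text{for all }r>0.
\end{equation}
In terms of kernels,
\[
\int_0^r\overline{\CT_w(t,x)}\,\CT_w(t,y)\,dt=\psi(x)K_r(x,y)\overline{\psi(y)}.
\]
Moreover, the Paley--Wiener theorem holds for this transform:
\begin{equation}\label{eq:PW}
\CT_w^*\I_+\CT_w=\F^*\I_+\F.
\end{equation}
\end{theorem}

\begin{remark}
The assumption $\int w=\infty$ is necessary for~\eqref{eq:diag}: otherwise $\rho$ lies in the range of every $K_r$. In that case Theorem~\ref{th:measure} below gives the diagonalization up to an explicit projection of finite rank. The second condition in~\eqref{eq:standing} is also necessary, whatever unimodular $\psi$ is used. Indeed, \eqref{eq:diag} and~\eqref{eq:PW} imply that $\psi\rho f\in H^2$ for $f\in\CS_1$.
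\end{remark}

Theorem~\ref{th:main} is proved in Subsection~\ref{ss:main}.

\subsection{Sharpness of the condition}

One might hope that Theorem~\ref{th:main} holds without~\eqref{eq:cond}. This is false, and no weaker lower bound for $\Lambda$ can replace~\eqref{eq:cond}.

\begin{theorem}\label{th:sharp}
Let $\varepsilon\ge0$ be any function on $[1,\infty)$ with
\begin{equation}\label{eq:eps}
\sum_{j=0}^\infty\ \sup_{2^j\le y\le2^{j+1}}\varepsilon(y)<\infty.
\end{equation}
There is an even weight $w$, bounded away from zero and satisfying~\eqref{eq:standing} for all $N\ge2$, with the following properties.
\begin{itemize}
\item For $v=w$ we have $\Lambda(y)\ge c\,\varepsilon(y)$, $y\ge1$. Also $w(x)\ge c\,\varepsilon(1+\abs x)^2W(x)$, $x\in\R$.
\item The family $r\mapsto K_r$ is not strongly continuous at $r=1$. Hence no unitary operator satisfies~\eqref{eq:diag}.
\end{itemize}
\end{theorem}

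Theorems~\ref{th:main} and~\ref{th:sharp} together say that a bound $\Lambda\ge c\,\varepsilon$ guarantees the transform for all weights of infinite mass \emph{if and only if} the series~\eqref{eq:eps} diverges. We do not claim that~\eqref{eq:cond} is necessary for an individual weight. Theorem~\ref{th:sharp} is proved in Section~\ref{sec:sharp}.

The condition has a simple pointwise form. A set $E\subset\R$ is \emph{relatively dense} if $\inf_x\abs{E\cap[x,x+L]}>0$ for some $L$.

\begin{corollary}\label{cor:log}
Suppose that for some $c>0$ the set
\[
\left\{x\in\R:\ w(x)\ge\frac{c\,W(x)}{\log^2(2+\abs x)}\right\}
\]
is relatively dense. Then $w\,dx$ has a minorant satisfying~\eqref{eq:cond}, so Theorem~\ref{th:main} applies if $\int w=\infty$. The exponent $2$ cannot be replaced by a larger number.
\end{corollary}

The proof is in Section~\ref{sec:kernels}. Here are two classes of examples; in both, $N$ is taken large.
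\begin{itemize}
\item Every weight of the Muckenhoupt class $A_\infty$. Such a weight is doubling, so $W(x)\le C\int_x^{x+1}w$ and $\int w=\infty$. It exceeds $c\int_x^{x+1}w$ on half of $[x,x+1]$, and its logarithm is in $BMO$.
\item Every weight satisfying~\eqref{eq:standing} that is comparable to $\abs x^{2\sigma}$ near infinity, for some $\sigma\in\R$. This allows any finite number of Fisher--Hartwig singularities and an arbitrary measurable factor bounded above and below. The unitary transform exists exactly when $\sigma\ge-1/2$.
\end{itemize}

\subsection{The confluent hypergeometric kernel and Wiener--Hopf operators}

For $\Re s>-1/2$ we use the notation of~\cite{G1}:
\[
\rho_s(x)=\abs x^{\Re s}e^{-\frac\pi2\Im s\sign x},\qquad
Z_s(z)=\frac{\Gamma(1+s)}{\Gamma(1+2\Re s)}\FO{\bar s}{1+2\Re s}{iz},
\]
\[
K^s(x,y)=\rho_s(x)\rho_s(y)\frac{Z_s(x)\overline{Z_s(y)}-e^{i(x-y)}\overline{Z_s(x)}Z_s(y)}{2\pi i(y-x)}.
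\]
The generalized exponent of~\cite{G1} can be written as
\[
\CT_s(x)=\frac{1}{\sqrt{2\pi}}\,e^{-ix}\,\overline{(-ix)^{\bar s}}\,Z_s(x).
\]

\begin{corollary}\label{cor:CHK}
For $w=\rho_s^2$ we have $K_1=K^s$, and in Theorem~\ref{th:main} one may take $D_w(z)=(-iz)^{\bar s}$ and $\CT_w(t,x)=\CT_s(tx)$.
\end{corollary}

Thus Theorem~\ref{th:main} contains Theorems~1.1 and~1.3 of~\cite{G1}. These explicit formulae are not new. We derive them from Theorem~\ref{th:main} in Section~\ref{sec:power}, without using~\cite{G1}.

For $f\in L_\infty(\R)$ put $G_f=\I_+\CT_wf\CT_w^*\I_+$. By~\eqref{eq:PW} this operator is unitarily equivalent to the Wiener--Hopf operator $\I_+\F f\F^*\I_+$, through a unitary independent of $f$. Hence the factorization and the trace formula of~\cite[Corollary~1.4]{G1} hold for all our weights. The equivalence need not preserve the subspaces $L_2[0,r]$, and it does not give the next statement.

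\begin{corollary}\label{cor:triang}
Let $w$ be as in Theorem~\ref{th:main}, and let $c\le f\le C$. Then $G_f=A^*A$, where $A$ is a bounded invertible operator on $L_2(\R_+)$ with $AL_2[0,r]=L_2[0,r]$ for all $r>0$.
\end{corollary}

For $w=1$ this is Bessonov's solution~\cite{B2} of a problem of Sakhnovich. The corollary extends it, in particular, to all the transforms $\CT_s$. See Subsection~\ref{ss:main} for the proof.

\subsection{Paley--Wiener spaces of a measure}

The definitions of $W$, of a minorant and of $\Lambda$ make sense for any positive measure $\mu$ with $\int(1+x^2)^{-N}d\mu<\infty$; we call such measures tempered. Let $\CH_r$ be the closure of $\CS_r$ in $L_2(\mu)$, and let $\CH_0=\bigcap_{r>0}\CH_r$. If $\mu$ has a minorant, these are spaces of entire functions with reproducing kernels $k_r$, $r\ge0$. We deduce Theorem~\ref{th:main} from the following statement.

\begin{theorem}\label{th:measure}
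Let $\mu$ be a tempered measure with a minorant satisfying~\eqref{eq:cond}. Then $\CH_0$ is finite-dimensional and consists of the polynomials lying in $L_2(\mu)$. There is a Borel function $P(t,z)$, entire in $z$, such that
\begin{equation}\label{eq:CD}
k_r(z,\zeta)=k_0(z,\zeta)+\int_0^rP(t,z)\overline{P(t,\zeta)}\,dt,\qquad r>0.
\end{equation}
For any such $P$ and every $r>0$, the map $g\mapsto\int_0^rg(t)P(t,\cdot)\,dt$ is a unitary operator from $L_2[0,r]$ onto $\CH_r\ominus\CH_0$.
\end{theorem}

\subsection{Related work}

Generalized Fourier transforms on a half-line go back to Krein (see~\cite{Den}) and de Branges~\cite{dB}. In de Branges' theory the spaces $\CH_r$ are described by a canonical system with a Hamiltonian $H$. The transform takes values in the scalar space $L_2(dt)$, with $t$ the exponential type, when $\det H>0$ almost everywhere. The general theory gives no such information about $H$, and the main task of this paper is to extract it from the weight.

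We know of the following earlier results of this kind. For power weights the spaces are the homogeneous spaces of de Branges; Eichinger and Woracek~\cite{EW} give their Hamiltonians and kernels explicitly. The transform $\CT_s$ is due to Gorbunov~\cite{G1}, who applied it to a central limit theorem in~\cite{G2}. Bessonov treated even sampling measures in~\cite{B1} and all weights with $c\le w\le C$ in~\cite{B2}. Makarov and Poltoratski~\cite[Theorem~3.4]{MP} treated all measures that are sampling for every classical Paley--Wiener space; see also the survey~\cite{MPZ}. For such a measure $W$ is bounded and $v=1$ is a minorant. So in all these cases one can take $\Lambda\ge c$, whereas~\eqref{eq:cond} allows $\Lambda$ to tend to zero.

The idea of controlling $H$ by an entropy along the imaginary axis is Bessonov's. In~\cite{B2} he bounds the $A_2$ characteristics of the diagonal entries of $H$ in terms of $\sup_y\mathcal K(iy)$, where $\mathcal K=\log\Pi[w]-\Pi[\log w]$ is the entropy of Bessonov and Denisov~\cite{BD}, and then passes to a limit. For $v=w$ Jensen's inequality gives $\Lambda(y)\ge c\,e^{-\mathcal K(iy)/2}$, $y\ge1$. But $\mathcal K$ is infinite already for $w=\rho_s^2$ with $\Re s\ge1/2$. Our argument in Section~\ref{sec:ac} is different and uses no approximation. The passage from a nondegenerate Hamiltonian to a unitary transform is standard, and we follow~\cite{B2} there. Jumps as in Theorem~\ref{th:sharp} are a classical phenomenon in weighted approximation~\cite[Chapter~VI]{Koo}; the point of that theorem is the exact threshold.

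\section{Outline of proof}

\subsection{Reproducing kernels on the imaginary axis: proof of Theorem~\ref{th:measure}}

In this subsection $\mu$ is a tempered measure with a minorant $v$. We first collect the basic properties of the spaces. De Branges spaces are recalled in the Appendix.

\begin{lemma}\label{lem:basic}
For $r>0$ the space $\CH_r$ is a reproducing kernel Hilbert space of entire functions, and the following holds.
\begin{enumerate}
\item[(a)] Multiplication by $D_v$ maps $\CH_r$ boundedly into $H^2$.
\item[(b)] The space $\CB_r=e^{-irz/2}\CH_r$ is a de Branges space, and $\CB_r\subset\CB_{r'}$ isometrically for $r<r'$. Also
\begin{equation}\label{eq:sym}
k_r(z,\zeta)=e^{ir(z-\bar\zeta)}k_r(\bar\zeta,\bar z).
\end{equation}
\item[(c)] We have $\log k_r(iy,iy)=o(y)$ as $y\to+\infty$. The functions in $\CH_0$ have zero exponential type.
\item[(d)] Let $f\in L_2(\mu)$ be an entire function, polynomially bounded on $\R$, whose Fourier transform is supported in $[0,r']$ with $0\le r'<r$. Then $f\in\CH_r$.
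\end{enumerate}
\end{lemma}

The local average $W$ enters through a lower bound for the kernel.

\begin{lemma}\label{lem:lower}
For every $a>0$ there is $c>0$ such that for all large $y$
\[
y\,k_a(iy,iy)\,\abs{D_W(iy)}^2\ge c.
\]
\end{lemma}

\begin{lemma}\label{lem:zero}
Under~\eqref{eq:cond} the space $\CH_0$ is finite-dimensional and consists of the polynomials lying in $L_2(\mu)$.
\end{lemma}

The central step is the following criterion for absolute continuity in $r$.

\begin{proposition}\label{prop:ac}
Suppose that for every $a>0$
\begin{equation}\label{eq:intrinsic}
\sum_{j=0}^\infty\ \max_{2^j\le y\le2^{j+1}}\sqrt{y\,k_a(iy,iy)}\,\abs{D_v(iy)}=\infty.
\end{equation}
Then there is a Borel function $P(t,z)$, entire in $z$, such that
\[
k_r(z,\zeta)-k_a(z,\zeta)=\int_a^rP(t,z)\overline{P(t,\zeta)}\,dt,\qquad 0<a<r.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:measure}]
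The claim about $\CH_0$ is Lemma~\ref{lem:zero}. By Lemma~\ref{lem:lower}, condition~\eqref{eq:cond} implies~\eqref{eq:intrinsic}. As $a\to0$, the projections onto $\CH_a$ converge strongly to the projection onto $\CH_0$. Hence $k_a\to k_0$ pointwise, and Proposition~\ref{prop:ac} gives~\eqref{eq:CD}.

Let $\CH_\infty$ be the closure of $\bigcup_r\CH_r$. By~\eqref{eq:CD} the correspondence
\[
U:\ k_r(\cdot,\zeta)-k_0(\cdot,\zeta)\longmapsto\I_{[0,r]}\overline{P(\cdot,\zeta)},\qquad r>0,\ \zeta\in\C,
\]
preserves inner products. It therefore extends to an isometry from $\CH_\infty\ominus\CH_0$ into $L_2(\R_+)$. If $g$ is orthogonal to its range, then $g(t)P(t,-i)=0$ almost everywhere. By~\eqref{eq:sym}, and since $k_t(i,i)$ is nondecreasing,
\[
\abs{P(t,-i)}^2=\frac{d}{dt}\bigl(e^{2t}k_t(i,i)\bigr)\ge2e^{2t}k_t(i,i)>0
\]
for almost all $t$. Thus $g=0$, and $U$ is unitary.

On the generating vectors $U$ intertwines the projection onto $\CH_r\ominus\CH_0$ with $\I_{[0,r]}$. So $U^*L_2[0,r]=\CH_r\ominus\CH_0$. Finally, for $g\in L_2[0,r]$,
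\[
(U^*g)(z)=\bigl\langle U^*g,\,k_r(\cdot,z)-k_0(\cdot,z)\bigr\rangle=\int_0^rg(t)P(t,z)\,dt.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:triang}}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:measure} to $d\mu=w\,dx$. Since $\int w=\infty$, we have $\CH_0=\{0\}$, and~\eqref{eq:CD} is the required identity of kernels. The weight $w$ is itself a minorant. By Lemma~\ref{lem:basic}(a), the operator $V_w=D_wU^*$ is an isometry from $L_2(\R_+)$ into $H^2$. It maps $L_2[0,r]$ onto $D_w\CH_r$, which is the range of $\psi K_r\psi^*$.

Let $f_0(z)=((e^{iz}-1)/z)^N$. By Lemma~\ref{lem:basic}(d), the range of $V_w$ contains $e^{itz}D_wf_0$ for all $t\ge0$. The function $D_wf_0$ is outer, so by the Beurling--Lax theorem these functions span $H^2$. Thus $V_w$ maps onto $H^2$.

As $\CJ H^2$ is the orthogonal complement of $H^2$, the operator
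\[
\CT_w^*=V_w\I_++\CJ V_w\I_+\CJ
\]
is unitary on $L_2(\R)$, and it satisfies~\eqref{eq:diag} and~\eqref{eq:PW}. On compactly supported functions it acts by the kernel $\overline{\CT_w(t,x)}$ from~\eqref{eq:T}. This kernel is locally square integrable, because $\int_0^r\abs{\CT_w(t,x)}^2dt=k_r(x,x)w(x)$. By Fubini's theorem $\CT_w$ is given by the stated integral.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triang}]
The weights $w$ and $fw$ have the same minorants, comparable local averages, and the same spaces $\CH_r$ as sets. So Theorem~\ref{th:main} applies to $fw$, and we may take $D_{fw}=D_fD_w$. Multiplication by $D_f$ is invertible on $H^2$ and maps $D_w\CH_r$ onto $D_{fw}\CH_r$. Hence $A=V_{fw}^*D_fV_w$ is invertible and maps $L_2[0,r]$ onto itself. Since $V_{fw}V_{fw}^*$ is the identity on $H^2$, we get $A^*A=V_w^*fV_w=G_f$.
\end{proof}

\subsection{Structure of the paper}

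Section~\ref{sec:kernels} contains the proofs of Lemmata~\ref{lem:basic}--\ref{lem:zero} and Corollary~\ref{cor:log}. Proposition~\ref{prop:ac} is proved in Section~\ref{sec:ac}. In Section~\ref{sec:sharp} we construct the weight of Theorem~\ref{th:sharp}, and in Section~\ref{sec:power} we compute the transform for the power weight. The Appendix states the results on canonical systems and hypergeometric functions that we use. For Hardy spaces we refer to~\cite{Gar}.

\section{Estimates of the reproducing kernels}\label{sec:kernels}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Let $f\in\CS_r$ have norm at most one in $L_2(\mu)$. Since $f$ is bounded in $\UH$, the function $D_vf$ belongs to the Smirnov class. Its boundary values are in $L_2(\R)$, so $D_vf\in H^2$, and
\begin{equation}\label{eq:point}
\abs{f(z)}^2\le\frac{C_r}{4\pi\,\Im z\,\abs{D_v(z)}^2},\qquad z\in\UH.
\end{equation}
The same holds for $e^{irz}f^\#\in\CS_r$. Consequently, for $y\ne0$,
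\[
\log\abs{f(x+iy)}\le C+r\abs y+\tfrac12\log^+\tfrac1{\abs y}+\tfrac12\Pi[\log^-v](x+i\abs y).
\]
For $R\ge1$, the integral of $y/((x-t)^2+y^2)$ over the half-disc $\{\abs{x+iy}\le2R,\ y>0\}$ is at most $CR^3/(R^2+t^2)$. Averaging the subharmonic function $\log\abs f$ over discs of radius $R$, we obtain
\begin{equation}\label{eq:growth}
\max_{\abs z\le R}\log\abs{f(z)}\le C+2rR+C\int_\R\frac{R\log^-v(t)}{R^2+t^2}\,dt=2rR+o(R),
\end{equation}
uniformly in $f$. Hence a sequence in $\CS_r$ that converges in $L_2(\mu)$ converges locally uniformly in $\C$, and the two limits agree $\mu$-almost everywhere. So $\CH_r$ is a reproducing kernel space of entire functions, \eqref{eq:point} and~\eqref{eq:growth} hold on its unit ball, and (a) follows.

(b) The space $\CB_r$ is the closure of the Schwartz functions with Fourier transform supported in $[-r/2,r/2]$. This gives the inclusions, the invariance under $F\mapsto F^\#$, and hence~\eqref{eq:sym}. The functions of $\CS_r$ have no common zeros. Let $f\in\CH_r$ vanish at $\alpha\notin\R$, and let $f_n\in\CS_r$ converge to $f$. Subtracting small multiples of a fixed element of $\CS_r$, we may assume that $f_n(\alpha)=0$. Then $f_n/(z-\alpha)\in\CS_r$ converges to $f/(z-\alpha)$ in $L_2(\mu)$. Thus
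\begin{equation}\label{eq:division}
f\in\CH_r,\quad f(\alpha)=0,\quad\alpha\notin\R\qquad\Longrightarrow\qquad f/(z-\alpha)\in\CH_r,
\end{equation}
which gives the remaining axiom.

(c) The upper bound follows from~\eqref{eq:point}, since $\log\abs{D_v(iy)}=o(y)$. For the lower bound take $f\in\CS_r$ with $\F f>0$ on $(0,r)$; then $\abs{f(iy)}\ge c_\delta e^{-\delta y}$ for every $\delta>0$. For $f\in\CH_0$ the bound~\eqref{eq:growth} holds with every $r>0$, so $f$ has zero type.

(d) Take $\varphi\in\CS_1$ with $\varphi(0)=1$. For small $\delta>0$ the function $f(z)\varphi(\delta z)$ belongs to $\CS_r$. It tends to $f$ pointwise and in $L_2(\mu)$ as $\delta\to0$.
\end{proof}

The inequality $1+(a+b)^2\le2(1+a^2)(1+b^2)$ shows that
\begin{equation}\label{eq:peetre}
W(x)\le2^N(1+(x-t)^2)^N\,W(t),\qquad x,t\in\R.
\end{equation}
In particular $c(1+x^2)^{-N}\le W(x)\le C(1+x^2)^N$. Taking Poisson integrals of the logarithms, we get
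\begin{equation}\label{eq:DW}
cy^{-N}\le\abs{D_W(iy)}\le Cy^N,\qquad y\ge1.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
For $y\ge1$ consider the outer function
\[
g(z)=\frac1{D_W(z)}\left(\frac{2iy}{z+iy}\right)^{N+1}.
\]
On the real line $\abs{g(x)}^2\le Cy^{2N+2}/(x^2+y^2)$. Hence $g\in H^2$ and $\norm g_{L_2}\le Cy^{N+1}$.

Fix a smooth function $0\le\chi\le1$ supported in $[-a/2,a/2]$ and equal to one on $[0,a/4]$. Define $f$ by $\F f=\chi\F g$. Then $f=\phi*g$ for a Schwartz function $\phi$ independent of $y$. By the Cauchy--Schwarz inequality $\abs f^2\le\norm\phi_{L_1}\,\abs\phi*\abs g^2$. Since $\abs{\phi(x)}\le C(1+x^2)^{-N}$, we get
\[
\int\abs f^2d\mu\le C\int\abs g^2W\,dx=C\int\left(\frac{4y^2}{x^2+y^2}\right)^{N+1}dx\le Cy.
\]
The function $f$ is bounded on $\R$ and $\F f$ is supported in $[0,a/2]$. So $f\in\CH_a$ by Lemma~\ref{lem:basic}(d). Further,
\[
\abs{f(iy)-g(iy)}\le\int_{a/4}^\infty\abs{\F g(t)}e^{-ty}\,dt\le Cy^{N+1}e^{-ay/4},
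\]
while $\abs{g(iy)}=\abs{D_W(iy)}^{-1}\ge cy^{-N}$ by~\eqref{eq:DW}. For large $y$ we thus have $\abs{f(iy)}\ge\frac12\abs{D_W(iy)}^{-1}$. It remains to use $k_a(iy,iy)\ge\abs{f(iy)}^2/\norm f^2_{L_2(\mu)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
The polynomials in $L_2(\mu)$ belong to $\CH_0$ by Lemma~\ref{lem:basic}(d). We prove the converse.

By~\eqref{eq:cond} we have $\Lambda(y)\ge1/y$ along a sequence $y\to\infty$. By~\eqref{eq:point} and~\eqref{eq:DW}, every $f\in\CH_0$ satisfies $f(iy)=O(y^{N+1})$ along this sequence. Next, $\CH_0$ is invariant under $f\mapsto f^\#$. Indeed, $e^{irz}f^\#\in\CH_{r'}$ for $0<r<r'$, and we may let $r\to0$.

Take $x_0\in\R$ such that $f=k_0(\cdot,x_0)$ is not identically zero. By the above invariance $f$ is real on $\R$. Suppose that $f(\alpha)=0$ with $\alpha\notin\R$. Then $f(\bar\alpha)=0$, and by~\eqref{eq:division} the functions
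\[
h=\frac{z-x_0}{z-\alpha}f,\qquad g=\frac{z-x_0}{z-\bar\alpha}h
\]
belong to $\CH_0$. We get $0=g(x_0)=\langle g,f\rangle=\norm h^2$, a contradiction.

So $f$ is real on $\R$, has zero exponential type, and has only real zeros. Let $x_n$ be its nonzero zeros. Hadamard's factorization gives
\[
\abs{f(iy)}^2=Cy^{2m}\prod_n(1+y^2/x_n^2).
\]
Hence $f$ has at most $N+1$ zeros. Having zero type, it is a polynomial of degree at most $N+1$. The functions $k_0(\cdot,x_0)$, $x_0\in\R$, span $\CH_0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Let $E$ be the set in the statement, and put $v(x)=W(x)/\log^2(2+\abs x)$. By the Logvinenko--Sereda theorem (see~\cite{HJ}), relative density of $E$ implies $\int_\R\abs g^2\le C\int_E\abs g^2$ for all $g\in\CS_{r+1}$, with $C$ depending on $r$ and $E$. Fix a nonzero $\varphi\in\CS_1$. Apply this inequality to $g(x)=f(x)\varphi(x-t)$ with $f\in\CS_r$, and integrate against $v(t)\,dt$. By~\eqref{eq:peetre} we have $v(x)\le C(1+\abs{x-t})^{2N+2}v(t)$ for all $x,t$. So $\int v(t)\abs{\varphi(x-t)}^2dt$ is comparable to $v(x)$, and
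\[
\int_\R\abs f^2v\le C\int_E\abs f^2v\le C\int_\R\abs f^2w.
\]
Thus $v$ is a minorant. By Jensen's inequality, for $y\ge1$,
\[
\Lambda(y)=\exp\bigl(-\Pi[\log\log(2+\abs x)](iy)\bigr)\ge\frac1{\Pi[\log(2+\abs x)](iy)}\ge\frac c{\log(2+y)},
\]
which gives~\eqref{eq:cond}. The last claim follows from Theorem~\ref{th:sharp} with $\varepsilon(y)=\log^{-1-\delta}(1+y)$, $\delta>0$.
\end{proof}

\section{Absolute continuity: proof of Proposition~\ref{prop:ac}}\label{sec:ac}

Fix $b>0$. It suffices to construct $P(t,z)$ for $0<t\le b$. Indeed, we can then use on each interval $(n-1,n]$ the function obtained for $b=n$.

\subsection{The canonical system}

Apply Theorem~\ref{th:dB} to the space $\CB_b$. We get a Hamiltonian $H(u)$, rows $\Theta_u=(A_u,B_u)$ and kernels $L_u$, $u\le0$. For $0<r\le b$ let $u(r)$ be such that $L_{u(r)}$ is the reproducing kernel of $\CB_r$, with $u(b)=0$. Thus
\begin{equation}\label{eq:Lk}
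L_{u(r)}(z,\zeta)=e^{-ir(z-\bar\zeta)/2}k_r(z,\zeta).
\end{equation}
The kernels $L_u$ increase with $u$ by~\eqref{eq:dL}. So Lemma~\ref{lem:basic}(c) shows that $u(r)$ is strictly increasing. Put
\[
\tau(u)=b-2\int_u^0\sqrt{\det H(t)}\,dt,\qquad M_u(z,\zeta)=e^{i\tau(u)(z-\bar\zeta)/2}L_u(z,\zeta).
\]
The matrix $H+i\sqrt{\det H}\,J$ is Hermitian, with trace one and determinant zero. So it equals $\xi\xi^*$ for a unit column $\xi=\xi(u)$. We choose $\xi$ Borel measurable, and real where $\det H=0$. From~\eqref{eq:L} and~\eqref{eq:dL} we obtain
\begin{equation}\label{eq:dM}
\partial_uM_u(z,\zeta)=q_u(z)\overline{q_u(\zeta)},\qquad q_u(z)=e^{i\tau(u)z/2}\,\Theta_u(z)\xi(u).
\end{equation}
In particular, the positive definite kernels $M_u$ increase with $u$.

We need a bound for $\Theta_u$. Put $E_u=A_u-iB_u$. In $\UH$ we have $\abs{\Theta_u}\le\abs{E_u}$, and
\[
2\abs{z+i}\,\abs{L_u(z,i)}=\abs[\big]{E_u(z)\overline{E_u(i)}-E_u^\#(z)\overline{E_u^\#(i)}}\ge\abs{E_u(z)}\bigl(\abs{E_u(i)}-\abs{E_u(-i)}\bigr).
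\]
For $0<a<b$, the last factor is continuous and positive for $u\in[u(a),0]$. Therefore
\begin{equation}\label{eq:theta}
\abs{\Theta_u(iy)}\le Cy\,\abs{L_u(iy,i)},\qquad u(a)\le u\le0,\quad y\ge1.
\end{equation}

\begin{lemma}\label{lem:type}
For $0<r\le b$ we have $\tau(u(r))=r$. Consequently $M_{u(r)}=k_r$.
\end{lemma}

\begin{proof}
Write $u=u(r)$ and $\tau=\tau(u)$. By~\eqref{eq:Lk} and monotonicity,
\[
e^{(r-\tau)y}k_r(iy,iy)=M_u(iy,iy)\le M_0(iy,iy)=k_b(iy,iy).
\]
Lemma~\ref{lem:basic}(c) gives $r\le\tau$. On the other hand, by Theorem~\ref{th:dB}(iii), $\Theta_0=\Theta_uT$ for a matrix function $T$ of exponential type $(b-\tau)/2$. Using~\eqref{eq:theta} and the inequality $\abs{L_u(iy,i)}^2\le L_u(iy,iy)L_u(i,i)$, we find
\[
L_0(iy,iy)\le\frac{\abs{\Theta_0(iy)}^2}{2y}\le Cy\,\norm{T(iy)}^2L_u(iy,iy).
\]
Comparing exponential rates, we get $b\le(b-\tau)+r$, that is, $\tau\le r$.
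\end{proof}

\subsection{The set where the Hamiltonian degenerates}

Fix $0<a<b/2$ and let
\[
S=\{u\in(u(2a),0):\ \det H(u)=0\}.
\]
We show that $\abs S=0$. Suppose not. Choose $u_*$ such that both $S_-=S\cap(-\infty,u_*)$ and $S_+=S\cap(u_*,0)$ have positive measure. Fix any points $y_j\in[2^j,2^{j+1}]$, $j\ge0$, and write
\[
\kappa_u(y)=M_u(iy,iy).
\]
Each of the sets $S_\pm$ yields one convergent series.

For $u\in S$ the column $\xi$ is real. Put $p=\Theta_u\xi$ and $\tilde p=\Theta_uJ\xi$. These entire functions are real on $\R$, and $(p,\tilde p)$ is obtained from $\Theta_u$ by a rotation. Rotations commute with $J$, so
\begin{equation}\label{eq:pp}
L_u(z,\zeta)=\frac{\tilde p(z)p(\bar\zeta)-p(z)\tilde p(\bar\zeta)}{z-\bar\zeta},\qquad
yL_u(iy,iy)\le\abs{p(iy)}\,\abs{\Theta_u(iy)}.
\end{equation}
Note also that $\abs{q_u(iy)}=e^{-\tau(u)y/2}\abs{p(iy)}$.

\begin{lemma}\label{lem:left}
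We have $\displaystyle\sum_j\frac{k_a(iy_j,iy_j)}{\kappa_{u_*}(y_j)}<\infty$.
\end{lemma}

\begin{proof}
Let $u\in S_-$, and write $\tau=\tau(u)$; by Lemma~\ref{lem:type}, $\tau\ge2a$. Since $L_u(z,z)>0$ for nonreal $z$, the function $p$ has only real zeros and $\tilde p/p$ maps $\UH$ into $\UH$. By the Herglotz representation there are $\beta\ge0$ and a positive measure $\sigma_u$ such that, for nonreal $z,\zeta$,
\begin{equation}\label{eq:herg}
\frac{L_u(z,\zeta)}{p(z)\overline{p(\zeta)}}=\beta+\int_\R\frac{d\sigma_u(x)}{(x-z)(x-\bar\zeta)}.
\end{equation}
Taking $z=\zeta=i$ and using~\eqref{eq:pp}, we get
\begin{equation}\label{eq:sigma}
\int_\R\frac{d\sigma_u(x)}{1+x^2}\le\frac{L_u(i,i)}{\abs{p(i)}^2}\le\frac{\abs{\Theta_u(i)}^2}{L_u(i,i)}\le C,
\end{equation}
uniformly in $u\in S_-$.

Fix $y\ge1$, and put
\[
f=\frac{k_a(\cdot,iy)}{\sqrt{k_a(iy,iy)}},\qquad F(z)=e^{-i\tau z/2}f(z).
\]
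In the sense of positive definite kernels, $f(z)\overline{f(\zeta)}\le k_a(z,\zeta)\le M_u(z,\zeta)$. Hence $F(z)\overline{F(\zeta)}\le L_u(z,\zeta)$. Test this inequality at the points $\pm iy$ with the coefficients $\pm1/p(\pm iy)$. The constant $\beta$ in~\eqref{eq:herg} cancels, and we obtain
\[
\abs*{\frac{F(iy)}{p(iy)}-\frac{F(-iy)}{p(-iy)}}^2\le\int_\R\abs*{\frac1{x-iy}-\frac1{x+iy}}^2d\sigma_u(x)=\int_\R\frac{4y^2\,d\sigma_u(x)}{(x^2+y^2)^2}.
\]
The first fraction on the left has modulus $\sqrt{k_a(iy,iy)}/\abs{q_u(iy)}$. The second is smaller by a fixed factor. Indeed, $\abs{p(-iy)}=\abs{p(iy)}$, and by~\eqref{eq:sym}
\[
\abs{F(-iy)}\le e^{-\tau y/2}e^{ay}\sqrt{k_a(iy,iy)}=e^{(a-\tau)y}\abs{F(iy)}\le e^{-a}\abs{F(iy)}.
\]
Thus
\[
\frac{k_a(iy,iy)}{\abs{q_u(iy)}^2}\le\frac4{(1-e^{-a})^2}\int_\R\frac{y^2\,d\sigma_u(x)}{(x^2+y^2)^2}.
\]
Since $\sum_jy_j^2/(x^2+y_j^2)^2\le C/(1+x^2)$, the bound~\eqref{eq:sigma} gives
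\begin{equation}\label{eq:leftsum}
\sum_j\frac{k_a(iy_j,iy_j)}{\abs{q_u(iy_j)}^2}\le C,\qquad u\in S_-.
\end{equation}
Finally, by~\eqref{eq:dM} and the Cauchy--Schwarz inequality,
\[
\frac1{\kappa_{u_*}(y)}\le\left(\int_{S_-}\abs{q_u(iy)}^2du\right)^{-1}\le\frac1{\abs{S_-}^2}\int_{S_-}\frac{du}{\abs{q_u(iy)}^2}.
\]
It remains to integrate~\eqref{eq:leftsum} over $S_-$.
\end{proof}

\begin{lemma}\label{lem:right}
We have $\displaystyle\sum_jy_j\abs{D_v(iy_j)}^2\kappa_{u_*}(y_j)<\infty$.
\end{lemma}

\begin{proof}
Let $u\in S_+$ and $y\ge1$. By~\eqref{eq:pp} and~\eqref{eq:theta}, $L_u(iy,iy)\le C\abs{p(iy)}\abs{L_u(iy,i)}$. Multiplying by $e^{-\tau(u)y}$ and using $\tau(u)\le b$, we get
\[
\kappa_u(y)\le C\,\abs{q_u(iy)}\,\abs{M_u(iy,i)}.
\]
Together with~\eqref{eq:dM} this gives
\[
\frac1{\kappa_{u_*}(y)}\ge\int_{u_*}^0\frac{\partial_u\kappa_u(y)}{\kappa_u(y)^2}\,du\ge c\int_{S_+}\frac{du}{\abs{M_u(iy,i)}^2}.
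\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:rightpoint}
\kappa_{u_*}(y)\le\frac C{\abs{S_+}^2}\int_{S_+}\abs{M_u(iy,i)}^2du.
\end{equation}

Since $M_u\le M_0=k_b$, the space with reproducing kernel $M_u$ is contractively contained in $\CH_b$ (Aronszajn~\cite{Ar}). Hence $M_u(\cdot,i)\in\CH_b$, with squared norm at most $k_b(i,i)$. By Lemma~\ref{lem:basic}(a), the functions $D_vM_u(\cdot,i)$ form a bounded set in $H^2$. For every $G\in H^2$ we have
\[
\sum_jy_j\abs{G(iy_j)}^2\le C\norm G_{L_2}^2.
\]
This follows from the Schur test, because the Gram matrix of the normalized Cauchy kernels at the points $iy_j$ has the entries $2\sqrt{y_jy_l}/(y_j+y_l)\le4\cdot2^{-\abs{j-l}/2}$. Apply this bound to $G=D_vM_u(\cdot,i)$, integrate over $S_+$, and use~\eqref{eq:rightpoint}.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:ac}]
By the Cauchy--Schwarz inequality, Lemmata~\ref{lem:left} and~\ref{lem:right} give
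\[
\sum_j\sqrt{y_j\,k_a(iy_j,iy_j)}\,\abs{D_v(iy_j)}<\infty.
\]
Taking for $y_j$ the points where the maxima in~\eqref{eq:intrinsic} are attained, we reach a contradiction. Hence $\abs S=0$.

Since $a$ is arbitrary, $\tau'=2\sqrt{\det H}$ is positive almost everywhere on each interval $[u(a),0]$. By Lemma~\ref{lem:type}, $\tau$ is an absolutely continuous increasing bijection of $[u(a),0]$ onto $[a,b]$, with inverse $t\mapsto u(t)$. Put
\[
P(t,z)=\frac{q_{u(t)}(z)}{\bigl(4\det H(u(t))\bigr)^{1/4}},
\]
and $P(t,z)=0$ on the null set of those $t$ where the determinant vanishes. By~\eqref{eq:dM} and the substitution $t=\tau(u)$,
\[
k_r(z,\zeta)-k_a(z,\zeta)=\int_{u(a)}^{u(r)}q_u(z)\overline{q_u(\zeta)}\,du=\int_a^rP(t,z)\overline{P(t,\zeta)}\,dt.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

We first regularize $\varepsilon$. Let $\varepsilon_j=2^{-j}+\sup_{[2^j,2^{j+1}]}\varepsilon$, and put
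\[
\eta(y)=\sum_{j\ge0}\varepsilon_j\min\bigl(y/2^j,\,2^j/y\bigr)^{1/2},\qquad y\ge1.
\]
The function $\eta$ is positive and bounded, and
\begin{equation}\label{eq:eta}
\eta\ge\frac{\varepsilon}{\sqrt2},\qquad\int_1^\infty\eta(y)\frac{dy}y<\infty,\qquad\abs*{\log\frac{\eta(y)}{\eta(y')}}\le\frac12\abs*{\log\frac y{y'}}.
\end{equation}
With $\langle x\rangle=1+\abs x$, define
\[
w_-(x)=\langle x\rangle\,\eta(\langle x\rangle),\qquad w_+(x)=\frac{\langle x\rangle}{\eta(\langle x\rangle)}.
\]
By~\eqref{eq:eta} we have $c\le w_-\le Cw_+$ and $w_+(x)\le\langle x-t\rangle^{3/2}w_+(t)$, and also
\begin{equation}\label{eq:twosums}
\int_\R\frac{w_-(x)}{\langle x\rangle^2}\,dx<\infty,\qquad\sum_{n\in\Z}\frac1{w_+(2\pi n)}<\infty.
\end{equation}
Let $I_n$ be the interval of length $\langle n\rangle^{-2}$ centred at $2\pi n$. Our weight is
\[
w=w_-+\sum_{n\in\Z}\frac{w_+(2\pi n)}{\abs{I_n}}\,\I_{I_n}.
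\]

The integral of $w$ over $[x,x+1]$ is at most $Cw_+(x)\le C\langle x\rangle^{3/2}$, and $w\ge c$. Hence~\eqref{eq:standing} holds and $W\le Cw_+$ for all $N\ge2$. Thus $w(x)\ge c\,\eta(\langle x\rangle)^2W(x)$. For $v=w$ and $y\ge1$ this gives, by~\eqref{eq:eta},
\[
\log\Lambda(y)\ge\Pi[\log\eta(\langle x\rangle)](iy)-C\ge\log\eta(y)-\frac12\Pi\left[\abs*{\log\frac{\langle x\rangle}y}\right](iy)-C.
\]
The last Poisson integral is bounded, because $\abs x/y\le\langle x\rangle/y\le1+\abs x/y$. The first claim is proved.

For the second claim consider the functional
\[
\ell(f)=\sum_{n\in\Z}f(2\pi n).
\]
We check that it is bounded on $\CH_2$. Since $w\ge c$, every $f\in\CH_2$ lies in $L_2(\R)$ and has Fourier transform supported in $[0,2]$. So $\sup_\R\abs{f'}\le C\norm f$, where $\norm f$ is the norm in $L_2(w\,dx)$. Therefore
\[
\abs{f(2\pi n)}\le\left(\frac1{\abs{I_n}}\int_{I_n}\abs f^2\right)^{1/2}+C\abs{I_n}\norm f
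\le\left(\frac1{w_+(2\pi n)}\int_{I_n}\abs f^2w\right)^{1/2}+\frac{C\norm f}{\langle n\rangle^2}.
\]
The Cauchy--Schwarz inequality and~\eqref{eq:twosums} give $\sum_n\abs{f(2\pi n)}\le C\norm f$.

If $f\in\CS_1$, then $\F f$ vanishes at all integers, and $\ell(f)=0$ by the Poisson summation formula. Hence $\ell$ vanishes on $\CH_1$. Now take
\[
g(z)=\frac{e^{iz}-1}z.
\]
We have $\int\abs g^2w_-<\infty$ by~\eqref{eq:twosums}. For $n\ne0$ we have $\abs g\le C\langle n\rangle^{-3}$ on $I_n$, and $w_+(2\pi n)\le C\langle n\rangle^{3/2}$. So $g\in L_2(w\,dx)$, and by Lemma~\ref{lem:basic}(d), $g\in\CH_r$ for every $r>1$. But $\ell(g)=g(0)=i$, so $g\notin\CH_1$. Thus $K_r(\rho g)=\rho g$ for all $r>1$, while $K_1(\rho g)\ne\rho g$.

The left-hand side of~\eqref{eq:diag} is strongly continuous in $r$ for any unitary operator. So~\eqref{eq:diag} cannot hold, and Theorem~\ref{th:sharp} is proved.\qed

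\section{The power weight: proof of Corollary~\ref{cor:CHK}}\label{sec:power}

Put $\sigma=\Re s$, $\nu=1+2\sigma$ and $w=\rho_s^2$. By the second example after Corollary~\ref{cor:log}, Theorem~\ref{th:main} applies. The outer function $D_w(z)=(-iz)^{\bar s}$ has modulus $\rho_s$ on $\R$.

The map $f(z)\mapsto r^{\nu/2}f(rz)$ is unitary from $\CH_1$ onto $\CH_r$, so $k_r(z,\zeta)=r^\nu k_1(rz,r\zeta)$. Hence $\partial_rk_r(z,\zeta)=r^{2\sigma}k(rz,r\zeta)$ for a fixed kernel $k$, entire in $z$ and $\bar\zeta$. By~\eqref{eq:CD} this derivative has rank one for almost all $r$. Therefore $k(z,\zeta)=p(z)\overline{p(\zeta)}$ with $p$ entire, and we may take
\[
P(t,z)=t^{\bar s}p(tz).
\]
Put $p^*=e^{iz}p^\#$. Differentiating~\eqref{eq:sym} at $r=1$, we obtain
\begin{equation}\label{eq:CDp}
p(z)\overline{p(\zeta)}-p^*(z)\overline{p^*(\zeta)}=i(z-\bar\zeta)k_1(z,\zeta)=i(z-\bar\zeta)\int_0^1t^{2\sigma}p(tz)\overline{p(t\zeta)}\,dt.
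\end{equation}

Since $k_1(0,0)>0$, we may assume that $p(0)=p_0>0$. Write $p=p_0\sum a_n(iz)^n$ and $p^*=p_0\sum b_n(iz)^n$, so that $a_0=b_0=1$, and put $a_{-1}=0$. Comparing coefficients in~\eqref{eq:CDp} gives
\[
a_n\bar a_m-b_n\bar b_m=\frac{a_{n-1}\bar a_m+a_n\bar a_{m-1}}{n+m+2\sigma},\qquad n+m\ge1.
\]
Let $\beta=\nu b_1$. For $m=0$ we get $b_n=a_n-a_{n-1}/(n+2\sigma)$, and in particular $a_1=(1+\beta)/\nu$. Substituting this into the relation for $m=1$, we find
\[
na_n=\frac{n+2\sigma-\bar\beta}{n+2\sigma}\,a_{n-1},\qquad n\ge1.
\]
The case $n=1$ shows that $\beta+\bar\beta=2\sigma$. Solving the recurrence and using~\eqref{eq:kummer}, we conclude that
\[
p(z)=p_0\,\FO{1+\beta}{\nu}{iz},\qquad p^*(z)=p_0\,\FO{\beta}{\nu}{iz}.
\]

It remains to find $\beta$ and $p_0$. The union of the spaces $D_w\CH_r$ is dense in $H^2$. So for $z\in\UH$, as $r\to\infty$,
\[
r^{2\sigma}\bigl(\abs{p^*(rz)}^2-\abs{p(rz)}^2\bigr)=2\,\Im z\;k_r(z,z)\longrightarrow\frac1{2\pi\abs{D_w(z)}^2}.
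\]
We have $\Re\beta=\sigma$, so~\eqref{eq:asymp} gives $r^\sigma p(rz)\to0$ and
\[
\frac{p_0\,\Gamma(\nu)}{\abs{\Gamma(1+\bar\beta)}}\,\abs[\big]{(-iz)^{-\beta}}=\frac1{\sqrt{2\pi}}\,\abs[\big]{(-iz)^{-\bar s}},\qquad z\in\UH.
\]
Varying the argument of $z$, we obtain $\beta=\bar s$ and $p_0=\abs{\Gamma(1+s)}/(\sqrt{2\pi}\,\Gamma(\nu))$. After multiplying $p$ by a unimodular constant we have
\[
p^*=\frac{Z_s}{\sqrt{2\pi}},\qquad p=\frac{e^{iz}Z_s^\#}{\sqrt{2\pi}}.
\]
Now~\eqref{eq:CDp} reads $K_1=K^s$, and~\eqref{eq:T} reads $\CT_w(t,x)=\CT_s(tx)$.\qed

\appendix

\section{Canonical systems and hypergeometric functions}

A \emph{de Branges space} is a Hilbert space of entire functions with continuous point evaluations and the following properties. The map $F\mapsto F^\#$ is an isometry of the space. If $F$ belongs to the space and $F(\alpha)=0$ with $\alpha\notin\R$, then $\frac{z-\bar\alpha}{z-\alpha}F$ belongs to the space and has the same norm. As in~\cite{EW}, we also require that the functions of the space have no common real zero. Put
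\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The following theorem is due to de Branges~\cite{dB}; part (iii) is the Krein--de Branges formula. Parts (i) and (ii) are stated in this normalization in the introduction of~\cite{EW}. For (iii) see~\cite[Theorem~39]{dB} or~\cite{Rom}.

\begin{theorem}\label{th:dB}
Let $\CB$ be a de Branges space. There exist a Borel function $H(u)$, $u\le0$, whose values are real nonnegative $2\times2$ matrices of trace one, and rows $\Theta_u(z)=(A_u(z),B_u(z))$ of entire functions, real on $\R$ and locally absolutely continuous in $u$, such that
\[
\partial_u\Theta_u(z)J=z\,\Theta_u(z)H(u)
\]
and the following holds.
\begin{enumerate}
\item[(i)] The kernels
\begin{equation}\label{eq:L}
L_u(z,\zeta)=\frac{\Theta_u(z)J\Theta_u(\zeta)^*}{z-\bar\zeta}=\frac{B_u(z)A_u(\bar\zeta)-A_u(z)B_u(\bar\zeta)}{z-\bar\zeta}
\end{equation}
are positive definite, and $L_0$ is the reproducing kernel of $\CB$. If $L_u\not\equiv0$, then $E_u=A_u-iB_u$ satisfies $\abs{E_u(\bar z)}<\abs{E_u(z)}$ in $\UH$.
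\item[(ii)] Every de Branges space contained isometrically in $\CB$ has the reproducing kernel $L_u$ for some $u\le0$.
\item[(iii)] The transfer matrix $T(z)$ of the system from $u$ to $0$, for which $\Theta_0=\Theta_uT$, is entire of exponential type $\int_u^0\sqrt{\det H}$.
\end{enumerate}
\end{theorem}

The differential equation implies
\begin{equation}\label{eq:dL}
\partial_uL_u(z,\zeta)=\Theta_u(z)H(u)\Theta_u(\zeta)^*.
\end{equation}

We also use two facts about the function
\[
\FO{a}{b}{z}=\sum_{n\ge0}\frac{(a)_n}{(b)_n\,n!}z^n,
\]
see~\cite[13.1.27, 13.5.1]{AS}. The first is Kummer's transformation
\begin{equation}\label{eq:kummer}
\FO abz=e^z\,\FO{b-a}{b}{-z}.
\end{equation}
The second is the asymptotic formula
\begin{equation}\label{eq:asymp}
\FO abz=(-z)^{-a}\left(\frac{\Gamma(b)}{\Gamma(b-a)}+o(1)\right),
\end{equation}
valid as $z\to\infty$ along any ray in the half-plane $\Re z<0$.

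\end{document}
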